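\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\s}{\mathbf{s}}
\newcommand{\NN}{\lfloor\frac{3n}{4}\rfloor}
\newcommand{\n}{\lfloor\frac{n}{2}\rfloor}

\begin{document}

\title{A short proof of the structure and enumeration of periodic binary sequences with high nonlinear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear complexity of a sequence is the least number of stages of a feedback shift register producing it. Yuan, Li and Zeng described and counted the $n$-periodic binary sequences whose nonlinear complexity is at least $\NN$. This paper gives a short proof of both results. The description comes from one application of the Fine--Wilf theorem, after the period has been cut at the longest of four arcs. The count comes from the difference sequence, and it yields an explicit formula with no recursion and no matrix ranks.

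{\small {\bf Keywords:}} Periodic sequence, nonlinear complexity, Fine--Wilf theorem, enumeration.
\end{abstract}

\section{Introduction}

A keystream sequence should not be the output of a short feedback shift register (FSR). When the feedback function may be arbitrary, the least length of such a register is called the nonlinear, or maximum-order, complexity of the sequence. Jansen and Boekee introduced this measure and expressed it through repeated blocks \cite{JansenPhD,Jansen}. Its distribution was approximated by Erdmann and Murphy \cite{Erdmann}, and a survey can be found in \cite{Li}.

Exact results are known when the complexity is large. Liang et al.\ \cite{Liang} treated binary sequences of finite length $n$ and complexity at least $n/2$, and showed that such a sequence has only one longest pair of equal blocks with different successors. For $n$-periodic sequences, complexity $n-1$ was settled by Sun et al.\ \cite{Sun} and complexity $n-2$ by Xiao et al.\ \cite{Xiao}. Yuan et al.\ \cite{Yuan24} generated periodic sequences of prescribed complexity from certain finite-length representatives.

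The closest work is that of Yuan, Li and Zeng \cite{YLZ}, who found the structure and the number of the $n$-periodic binary sequences of each complexity $\omega\ge\NN$ \cite[Theorems 2 and 3]{YLZ}. Their proof builds on \cite{Liang,Yuan24}. It handles small and large spacings separately, and uses several case analyses to show that the candidate sequences are representatives and are pairwise shift inequivalent. Their count involves two recursions and the ranks of a family of binary matrices.

In this paper we prove these two theorems directly, in their full range. A long repetition is located by two positions in the period, so two repetitions mark at most four positions. Among the arcs between these positions, one has length at least $n/4$. Once that arc is removed, the repetitions overlap far enough for the Fine--Wilf theorem to apply, and they are forced to coincide. This single argument covers all spacings and accounts for the constant $3/4$. The enumeration then reduces to a parity count. The only outside results we use are the Fine--Wilf theorem and M\"obius inversion.

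Some ingredients are borrowed. Our mismatches are a symmetric form of the spacing and added terms of \cite{Yuan24,YLZ}. Bounding the overlap of two repetitions by the Fine--Wilf theorem is standard in the study of maximal repetitions in words, see \cite{KK,CI}. M\"obius inversion and linear equations over $\mathbb Z_2$ also appear in the count of \cite{YLZ}. What is added here is the choice of the cut and the count by differences.

Section \ref{Sec2} fixes the notation and collects elementary facts. The uniqueness statement on which everything rests is proved in Section \ref{Sec3}. Sections \ref{Sec4} and \ref{Sec5} deduce the structure and the enumeration, and Section \ref{Sec6} concludes the paper.

\section{Preliminaries}\label{Sec2}

Throughout, $n\ge3$ and $c=\NN=n-\lceil\frac n4\rceil$. Thus
\begin{equation}\label{eq:c}
c>\frac n2\qquad\text{and}\qquad n-1-c<\frac n4 .
\end{equation}
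Let $V_n$ be the set of sequences $\s=(s_i)_{i\in\mathbb Z}$ over $\mathbb Z_2$ with $s_{i+n}=s_i$ for all $i$. Such a sequence is \emph{$n$-periodic} if its least period is $n$. We write $\overline{s}_i=s_i\oplus1$, and $\s_{[i:j]}$ for the block $(s_i,\dots,s_{j-1})$.

A block \emph{has period $d$} if any two of its terms at distance $d$ are equal. It is \emph{aperiodic} if it is not a repetition of a shorter block, that is, if no proper divisor of its length is a period. A block with period $d$ is determined by any $d$ consecutive terms. Hence, if those terms have a period $e$ dividing $d$, the whole block has period $e$.

\begin{lemma}[Fine and Wilf \cite{FW}]\label{lem:FW}
A block with periods $a$ and $b$ and with at least $a+b-\gcd(a,b)$ terms has period $\gcd(a,b)$.
\end{lemma}

\begin{definition}[\cite{JansenPhD,Jansen}]
The nonlinear complexity $nlc(\s)$ is the least $k$ for which some function $F$ satisfies $s_{i+k}=F(s_i,\dots,s_{i+k-1})$ for all $i$.
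\end{definition}

\begin{definition}
A \emph{mismatch} of $\s\in V_n$ is a pair $(x,y)$ of integers with $x<y$ and $s_x\ne s_y$. We identify $(x,y)$ with $(x+n,y+n)$. The \emph{spacing} of the mismatch is $y-x$, its \emph{root} is the block $(s_{x+1},\dots,s_y)$, and its \emph{order} is the least $\omega\ge1$ with $s_{x+\omega}\ne s_{y+\omega}$. The mismatch is \emph{primitive} if its root is aperiodic, and \emph{reduced} if its spacing is at most $n/2$.
\end{definition}

Thus $(x,x+d)$ is a mismatch of order $\omega$ exactly when
\begin{equation}\label{eq:run}
\s_{[x+1:x+d+\omega]}\text{ has period }d,\qquad s_x\ne s_{x+d},\qquad s_{x+\omega}\ne s_{x+d+\omega}.
\end{equation}
Two mismatches are \emph{equivalent} if they give the same unordered pair of residues modulo $n$. Equivalent mismatches have the same order. Every mismatch is equivalent to a reduced one, and this is unique unless its spacing is $n/2$.

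The next lemma lists the properties of the order that we need. Part (i) restates the characterization of nonlinear complexity in \cite{JansenPhD,Jansen}.

\begin{lemma}\label{lem:basic}
Let $\s\in V_n$ be nonconstant.

\noindent{\rm (i)} $nlc(\s)$ is the largest order of a mismatch of $\s$.

\noindent{\rm (ii)} Every order is smaller than the least period of $\s$. A mismatch of spacing $n/2$ has order at most $n/2$.

\noindent{\rm (iii)} Let $e\mid d$ and $\omega\ge1$. Then $(x,x+d)$ is a mismatch of order $\omega$ whose root has period $e$ if and only if $(x,x+e)$ is a mismatch of order $\omega+d-e$.
\end{lemma}

\begin{proof}
(i) A function $F$ of $k$ variables fails to exist exactly when two equal blocks of length $k$ are followed by different terms. A mismatch of order greater than $k$ contains two such blocks. Conversely, extend two such blocks to the left until they disagree, as they must by periodicity. This gives a mismatch of order greater than $k$.

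(ii) Let $p$ be the least period and $(x,y)$ a mismatch. Then $\sum_{k=0}^{p-1}(s_{x+k}+s_{y+k})=0$ in $\mathbb Z_2$. The term with $k=0$ equals $1$, so some other term does too. If $y=x+n/2$, then $s_{x+n/2}=s_y\ne s_x=s_{y+n/2}$.

(iii) By \eqref{eq:run}, each side says that $\s_{[x+1:x+d+\omega]}$ has period $e$ and that two inequalities hold. The inequalities are the same on both sides, since period $e$ gives $s_{x+d}=s_{x+e}$ and $s_{x+\omega}=s_{x+d+\omega-e}$.
\end{proof}

\section{Characterization of mismatches with high order}\label{Sec3}

This section shows that the nonlinear complexity is carried by a single mismatch once it reaches $c$. We state the result first and then give the one lemma needed for it.

\begin{prop}\label{prop:unique}
Let $\s\in V_n$ and $\omega\ge c$. Then $nlc(\s)=\omega$ if and only if $\s$ has a reduced primitive mismatch of order $\omega$. In that case $\s$ is $n$-periodic and has no other reduced primitive mismatch of order at least $c$.
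\end{prop}

\begin{lemma}\label{lem:overlap}
Let $(u,u+a)$ and $(u',u'+b)$ be mismatches of order at least $c$, and suppose that any two of the integers $u,\,u+a,\,u',\,u'+b$ differ by at most $c$. Then $u=u'$, and both roots have period $g=\gcd(a,b)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $u\le u'$. The block $U=\s_{[u+1:u+a+c]}$ has period $a$, and the block $U'=\s_{[u'+1:u'+b+c]}$ has period $b$. Since $c\ge u'+b-u$ and $c\ge a$, their common part has length
$$\min\{u-u'+a+c,\ b+c\}-1\ \ge\ a+b-1 .$$
By Lemma \ref{lem:FW} the common part has period $g$. It has at least $\max\{a,b\}$ terms, so $U$ and $U'$ have period $g$, and so do the two roots. If $u<u'$, then the positions $u'$ and $u'+b$ both lie in $U$. This gives $s_{u'}=s_{u'+b}$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:unique}.}
We first show that any two reduced primitive mismatches $M$ and $M'$ of order at least $c$ are equal. Mark their positions modulo $n$ on a circle of length $n$. The marks divide the circle into at most four arcs, so one arc has length at least $\lceil n/4\rceil$. Removing its interior leaves an interval of length at most $c$ that contains all the marks. Hence $M$ and $M'$ are equivalent to mismatches $(u,u+a)$ and $(u',u'+b)$ to which Lemma \ref{lem:overlap} applies. Therefore $u=u'$, and both roots have period $g=\gcd(a,b)$.

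Suppose that $a\ne b$, say $a<b$. Then $g\le b/2$, so $(u,u+b)$ is not primitive. By Lemma \ref{lem:basic} (iii), the mismatch $(u,u+g)$ has order at least $c+b-g\ge c+b/2$. This order is at most $n-1$, so $b<n/2$ by \eqref{eq:c}. Thus $(u,u+b)$ is the only reduced mismatch in its class, and it equals $M'$. This is impossible because $M'$ is primitive.

Hence $a=b$, and $M$ and $M'$ are equivalent. Their spacing is not $n/2$, by Lemma \ref{lem:basic} (ii) and \eqref{eq:c}. Consequently $M=M'$.

Now let $\s$ be nonconstant. By Lemma \ref{lem:basic} (i) it has a reduced mismatch $M_0$ of order $nlc(\s)$. This mismatch is primitive, since otherwise Lemma \ref{lem:basic} (iii) would give a larger order. This proves the ``only if'' part. Conversely, if $M$ is a reduced primitive mismatch of order $\omega\ge c$, then $M_0$ has order at least $\omega$. So $M=M_0$ and $nlc(\s)=\omega$. Finally, the least period of $\s$ divides $n$ and exceeds $\omega>n/2$, so it equals $n$.
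\hfill$\square$

\begin{remark}
Proposition \ref{prop:unique} also contains the uniqueness of representatives proved in \cite{YLZ}. In the notation of that paper, a sequence in $\mathcal B(n,k,d)$ with $t$ added terms is a period in which $(-t-1,d-t-1)$ is a reduced primitive mismatch of order $k+t$. If $k+t\ge c$, then the periodic sequence has complexity $k+t$, and no other shift in $\mathcal B(n,k)$ has $t$ or more added terms. This gives \cite[Proposition 2]{YLZ} and the first assertion of \cite[Theorem 1]{YLZ}. The refinements for representatives below $\NN$ in \cite[Section 3]{YLZ} are not needed for the two main theorems and are not reproved here.
\end{remark}

\section{Structure of periodic sequences with high nonlinear complexity}\label{Sec4}

The following is \cite[Theorem 2]{YLZ}, together with the uniqueness of the description. By Lemma \ref{lem:basic}, no $n$-periodic sequence has complexity greater than $n-1$.

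\begin{theorem}\label{thm:structure}
Let $\NN\le\omega\le n-1$. A binary $n$-periodic sequence has nonlinear complexity $\omega$ if and only if, after a shift, its period $(s_0,\dots,s_{n-1})$ takes one of the following forms for some $d$ such that $(s_0,\dots,s_{d-1})$ is aperiodic.

\noindent{\rm (i)} $1\le d\le n-\omega-1$, and
$$s_i=s_{i\bmod d}\ \ (0\le i\le\omega+d-2),\qquad s_{\omega+d-1}=\overline{s}_{(\omega+d-1)\bmod d},\qquad s_{n-1}=\overline{s}_{d-1},$$
while $s_{\omega+d},\dots,s_{n-2}$ are arbitrary.

\noindent{\rm (ii)} $n-\omega\le d\le\n$, and
$$s_i=s_{i\bmod d}\ \ (0\le i\le n-2),\qquad s_{n-1}=\overline{s}_{(n-1)\bmod d}.$$
In addition, with $t=\omega+d-n$, the block $(s_0,\dots,s_{d-1})$ satisfies
\begin{equation}\label{eq:N}
\begin{cases}
s_{(n-1)\bmod d}=s_{d-1}, & \text{if } t=0,\\[1mm]
\begin{aligned}
&\overline{s}_{(n-1)\bmod d}=s_{d-1},\quad s_{(n-t-1)\bmod d}=\overline{s}_{d-t-1},\\
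&s_{(n-i)\bmod d}=s_{d-i}\quad(2\le i\le t),
\end{aligned} & \text{if } t>0 .
\end{cases}
\end{equation}

Moreover, $d$ and the shift modulo $n$ are unique, and every block of either form is aperiodic.
\end{theorem}

\begin{proof}
Let $\s\in V_n$ and $1\le d\le\n$, and put $t=\max\{0,\omega+d-n\}$. Then $t<d$ and $t<\omega$. We claim that $(s_0,\dots,s_{n-1})$ has the stated form for this $d$ exactly when $(-t-1,d-t-1)$ is a primitive mismatch of order $\omega$. The theorem then follows from Proposition \ref{prop:unique}, since exactly one shift modulo $n$ moves a given mismatch of spacing $d$ to this position.

Separating nonnegative from negative indices, we see that $(-t-1,d-t-1)$ is a mismatch of order $\omega$ exactly when
\begin{align}
&s_i=s_{i+d}\ \ (0\le i\le\omega-t-2), && s_{\omega-t-1}\ne s_{\omega-t-1+d},\label{eq:A}\\
&s_{n-i}=s_{d-i}\ \ (1\le i\le t), && s_{n-t-1}\ne s_{d-t-1}.\label{eq:B}
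\end{align}
If $d<n-\omega$, then $t=0$ and these are the conditions in (i). If $d\ge n-\omega$, then $\omega-t+d=n$, so \eqref{eq:A} is the first display in (ii). Substituting that display into \eqref{eq:B} gives \eqref{eq:N}.

In both cases the root $\s_{[-t:d-t]}$ and the block $\s_{[0:d]}$ lie in $\s_{[-t:\omega-t+d-1]}$, which has period $d$. They are therefore cyclic shifts of each other, and one is aperiodic exactly when the other is. This proves the claim.
\end{proof}

\begin{remark}
As the examples in the proof of \cite[Theorem 1]{YLZ} show, the bound $\NN$ cannot be lowered for $n=4k+2$. The sequence with period $(0^{k-1}1)^2(0^k1)^2$ has reduced primitive mismatches of spacing $k$ and order $3k=c-1$, and of spacing $k+1$ and order $3k+1=c$.
\end{remark}

\section{Enumeration of periodic sequences with high nonlinear complexity}\label{Sec5}

Let $\mathcal P(n,\omega)$ be the set of shift classes of binary $n$-periodic sequences with nonlinear complexity $\omega$. We first count the sequences that have a prescribed mismatch, primitive or not. For integers $g\ge1$ and $r$, define
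$$K(g,r)=\begin{cases}2^{r-1},&\text{if } r>g,\\ 2^{r},&\text{if } r=g,\\ 0,&\text{if } r<g.\end{cases}$$

\begin{lemma}\label{lem:count}
For $d,\omega\ge1$, the number of $\s\in V_n$ for which $(0,d)$ is a mismatch of order $\omega$ is $K(\gcd(n,d),n-\omega)$.
\end{lemma}

\begin{proof}
Put $g=\gcd(n,d)$ and $r=n-\omega$. By Lemma \ref{lem:basic} (ii) we may assume $r\ge1$. Consider the linear map that sends $\s\in V_n$ to the vector $(f_0,\dots,f_{n-1})$ with $f_i=s_i+s_{i+d}$. Its kernel consists of the $2^g$ sequences with period $g$. Every vector in its image has even weight on each residue class modulo $g$. Comparing dimensions, we see that the image consists of all such vectors.

The pair $(0,d)$ is a mismatch of order $\omega$ exactly when $f_0=f_{n-r}=1$ and $f_1=\dots=f_{n-r-1}=0$. The positions $n-r+1,\dots,n-1$ are free.
\begin{itemize}
\item If $r>g$, every class contains a free position, so $2^{r-1-g}$ vectors qualify.
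\item If $r=g$, each nonzero class contains one free position, and the class of $0$ contains the two prescribed ones. So one vector qualifies.
\item If $r<g$, the class of $0$ contains neither a free position nor $n-r$. Its weight is one, so no vector qualifies.
\end{itemize}
Multiplying by $2^g$ completes the proof.
\end{proof}

For $d\ge n-\omega$ and $t=\omega+d-n$, let $N(n,d,t)$ be the set of aperiodic blocks $(s_0,\dots,s_{d-1})$ that satisfy \eqref{eq:N}. We write $\mu$ for the M\"obius function.

\begin{theorem}\label{thm:enum}
For $n\ge3$ and $\NN\le\omega\le n-1$,
\begin{equation}\label{eq:main}
|\mathcal P(n,\omega)|=\sum_{d=1}^{\lfloor n/2\rfloor}\ \sum_{e\mid d}\mu(d/e)\,K\big(\gcd(n,e),\,n-\omega-d+e\big).
\end{equation}
Equivalently,
\begin{equation}\label{eq:YLZ}
|\mathcal P(n,\omega)|=\sum_{d=1}^{n-\omega-1}\sum_{e\mid d}\mu(e)\,2^{\,n-\omega-1-d+d/e}+\sum_{d=n-\omega}^{\lfloor n/2\rfloor}|N(n,d,\omega+d-n)|,
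\end{equation}
where, for $t=\omega+d-n$,
\begin{equation}\label{eq:Nvalue}
|N(n,d,t)|=\sum_{e\mid d}\mu(d/e)\,K\big(\gcd(n,e),\,e-t\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $G(d,\omega)$ be the number of $\s\in V_n$ for which $(0,d)$ is a primitive mismatch of order $\omega$. By Proposition \ref{prop:unique}, all these sequences are $n$-periodic of complexity $\omega$ when $d\le n/2$, and each class in $\mathcal P(n,\omega)$ contains exactly one of them, for exactly one such $d$. Hence
$$|\mathcal P(n,\omega)|=\sum_{d=1}^{\lfloor n/2\rfloor}G(d,\omega).$$

Fix $d$ and put $\ell=\omega+d$. A root of length $e$ is a repetition of a unique aperiodic block, whose length $e'$ divides $e$. So Lemma \ref{lem:basic} (iii) and Lemma \ref{lem:count} give
$$\sum_{e'\mid e}G(e',\ell-e')=K\big(\gcd(n,e),\,n-\ell+e\big)\qquad\text{for every } e\mid d .$$
By M\"obius inversion, $G(d,\omega)$ is the inner sum in \eqref{eq:main}. This proves \eqref{eq:main}.

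If $d<n-\omega$, then $n-\omega-d+e>e\ge\gcd(n,e)$, so each value of $K$ in the inner sum equals $2^{n-\omega-1-d+e}$. If $d\ge n-\omega$, then by the claim in the proof of Theorem \ref{thm:structure}, $G(d,\omega)$ is the number of blocks of form (ii) for this $d$. Such a block is determined by its first $d$ terms, so $G(d,\omega)=|N(n,d,t)|$. This proves \eqref{eq:YLZ} and \eqref{eq:Nvalue}.
\end{proof}

Formula \eqref{eq:YLZ} is \cite[Theorem 3]{YLZ}. Formula \eqref{eq:Nvalue} takes the place of the recursions and rank computations in \cite[Lemmas 10 and 11]{YLZ}.

\begin{example}
For $n=16$ and $\omega=12$, the terms $d=1,\dots,8$ of \eqref{eq:main} give
$$|\mathcal P(16,12)|=8+(8-4)+(8-2)+(16-4)+8+(8-2)+8+0=52,$$
in agreement with \cite[Example 2]{YLZ}.

The cases studied in \cite{Sun,Xiao} can also be read off, in terms of Euler's function $\varphi$. For $\omega=n-1$, only the terms with $e=d$ coprime to $n$ are nonzero, so $|\mathcal P(n,n-1)|=\varphi(n)$. For $\omega=n-2$ and $n\ge5$, the only nonzero term with $e<d$ has $(d,e)=(2,1)$. Hence $|\mathcal P(n,n-2)|$ equals $\varphi(n)-2$ for odd $n$, and $\varphi(n)+2\varphi(n/2)-2$ for even $n$.
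\end{example}

\section{Conclusion}\label{Sec6}

We showed that an $n$-periodic binary sequence has at most one reduced primitive mismatch of order at least $\NN$. Writing out this mismatch gives the structure theorem of Yuan, Li and Zeng, and counting its difference sequences gives their enumeration in explicit form. Below $\NN$, Lemma \ref{lem:count} remains valid, but several reduced primitive mismatches may occur together. An exact count in that range would have to take these coincidences into account.

\end{document}
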